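\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ort}{\operatorname{ort}}
\newcommand{\env}{\operatorname{env}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

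\begin{frontmatter}
\title{Orthogonal and Symplectic Matroids without Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An envelope of a symplectic or orthogonal matroid on $n$ pairs is an ordinary matroid on the $2n$ elements that has the same admissible bases. Every representation provides one, and it has been an open problem whether every Lagrangian orthogonal matroid (even delta-matroid) has one. We show that the answer is no. The smallest counterexample has six pairs. There is a minor-minimal counterexample on $n$ pairs for every $n\ge6$, and the total number of counterexamples is doubly exponential in $n$. We then show that, in a wide range of ranks, envelopes almost never exist: if $k/\log^2n\to\infty$ and $k\le(1/2-\varepsilon)n$, then almost all symplectic matroids and almost all orthogonal matroids of rank $k$ have no envelope. If moreover $k=o(n)$, there are $2^{(1+o(1))2^k\binom nk/n}$ symplectic matroids of rank $k$, and only $2^{(1/2+o(1))2^k\binom nk/n}$ of them have an envelope. Finally, the number of all symplectic matroids on $n$ pairs is $2^{\Theta(3^n/n^{3/2})}$.
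\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Symplectic and orthogonal matroids are the analogues of matroids for the root systems $C_n$ and $D_n$ \cite{BGW}. Their ground set $J$ consists of $n$ pairs $\{i,i^*\}$, and their bases are \emph{admissible} $k$-sets, which contain at most one element of each pair. In the Lagrangian case $k=n$ they are equivalent to delta-matroids and to even delta-matroids, respectively. The basic examples come from totally isotropic subspaces of $\F^{2n}$, and in particular from quantum stabilizer codes \cite{Sarvepalli}. Such a subspace also defines an ordinary matroid on $J$, and the symplectic matroid is obtained from it by discarding the inadmissible bases. Borovik, Gelfand and White \cite[Exercise~3.12.6]{BGW} call any matroid related to a symplectic matroid in this way an \emph{enveloping matroid}; we say \emph{envelope}. An envelope is \emph{sheltering} if it also has the correct admissible independent sets of every size \cite{Bouchet1997}.

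Envelopes allow results on ordinary matroids to be transferred to the other classical types. For example, the log-concavity theorems of Eur, Fink, Larson and Spink \cite{EFLS} and of Larson \cite{Larson} assume a sheltering envelope. It is therefore natural to ask whether envelopes always exist. A delta-matroid of Duchamp has no sheltering envelope \cite[Sec.~4]{Bouchet1997}, but it is not even, and Ganguly \cite[Sec.~8.3]{Ganguly} recently found that it has twelve envelopes. We know of no earlier example of a Lagrangian matroid without an envelope. Ding and Kim \cite[Sec.~5.1]{DingKim} record as open the question whether every Lagrangian orthogonal matroid has one. Having no envelope is a stronger property than non-representability, whose smallest instances are studied by Noble and Williams \cite{NobleWilliams}. Indeed, the even delta-matroid formed by the bases of any matroid $M$, representable or not, has the envelope $M\oplus M^*$.

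\subsection{Main results}

A symplectic matroid restricts to an ordinary matroid on every transversal, but it says nothing about sets that contain both $i$ and $i^*$. An envelope has to give ranks to these sets as well, consistently for all transversals. We show that this is impossible in general, and that for many ranks it is impossible almost always.

\begin{enumerate}
\item \emph{The Lagrangian problem.} For every $m\ge4$ we construct a Lagrangian orthogonal matroid $\cV_m$ on $m+2$ pairs that has no envelope (Theorem~\ref{thm:noenvelope}). This answers the question of Ding and Kim negatively. The bases of $\cV_4$ are the $32$ even transversals on six pairs, with seven exceptions. The exceptions are seven of the eight vertices of a cube, and an envelope would force the eighth to be an exception too. By a theorem of Rinc\'on, six pairs is the minimum (Corollary~\ref{cor:six}).

\item \emph{Excluded minors.} Every proper minor of $\cV_m$ is representable over every infinite field (Theorem~\ref{thm:minimal}). So the existence of an envelope cannot be characterized by finitely many excluded minors. Moreover, for $n\ge6$ at least $2^{2^{n-1}/n-8}$ Lagrangian orthogonal matroids on $n$ pairs have no envelope (Proposition~\ref{prop:many}).

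\item \emph{Envelopes are rare.} For $2\le k\le n-2$, single examples without an envelope are easy to find (Example~\ref{ex:small}), and the question is how common they are. Let $a_{n,k}=2^k\binom nk$ be the number of admissible $k$-sets. If $k/\log^2n\to\infty$ and $k\le(1/2-\varepsilon)n$, then the proportion of symplectic matroids of rank $k$ that have an envelope is at most
\[ 2^{-\varepsilon a_{n,k}/n} \]
for large $n$. The same holds for orthogonal matroids (Corollary~\ref{cor:rare}).

\item \emph{Enumeration.} If $k/\log^2n\to\infty$ and $k=o(n)$, the logarithm of the number of symplectic matroids of rank $k$ is asymptotic to $a_{n,k}/n$. For those with an envelope it is asymptotic to $a_{n,k}/(2n)$ (Corollary~\ref{cor:sharp}). The number of symplectic matroids of all ranks is $2^{\Theta(3^n/n^{3/2})}$ (Corollary~\ref{cor:total}). These results need a bound on the number of ordinary matroids of moderate rank with the correct leading constant, which we prove in Proposition~\ref{prop:matroids}.
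\end{enumerate}

The counting arguments build on methods developed for ordinary matroids. The lower bounds adapt the constructions of Knuth \cite{Knuth} and of Graham and Sloane \cite{GrahamSloane}, which Funk, Mayhew and Noble \cite{FMN} carried over to delta-matroids. Shearer's lemma and the Kleitman--Winston algorithm were applied to matroid enumeration by Bansal, Pendavingh and van der Pol \cite{BPPentropy,BPP}. The idea of encoding a matroid by its truncation and some additional data is due to Pendavingh and van der Pol \cite{PP}.

\subsection{Paper organization}
Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:constructions} gives two constructions of orthogonal matroids. Section~\ref{sec:lagrangian} treats the Lagrangian case. In Section~\ref{sec:matroids} we count ordinary matroids, and in Section~\ref{sec:rare} we count symplectic matroids with and without envelopes. Section~\ref{sec:open} lists the questions that remain.

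\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We write $X+a$ for $X\cup\{a\}$ and $X\sd Y$ for the symmetric difference. A set is \emph{even} if its size is even. Matroid terminology follows \cite{Oxley}, and a \emph{line} is a flat of rank two. We use the fact that $\cl(I)\cap\cl(I')=\cl(I\cap I')$ whenever $I\cup I'$ is independent.

\subsection{Symplectic and orthogonal matroids}

Let $E$ be a set of size $n$, and let $J=E\sqcup E^*$ with the involution $a\mapsto a^*$. A set $X\subseteq J$ is \emph{admissible} if $X\cap X^*=\emptyset$. We write $\Adm_k$ for the family of admissible $k$-sets, and call the members of $\Adm_n$ \emph{transversals}. Let $e_i$, $i\in E$, be the unit vectors of $\mathbb R^E$, and put $e_{i^*}=-e_i$ and $e_X=\sum_{a\in X}e_a$.

\begin{definition}\label{def:symplectic}
A nonempty family $\cB\subseteq\Adm_k$ is the family of \emph{bases} of a \emph{symplectic matroid of rank $k$} if every edge of the polytope $\operatorname{conv}\{e_B:B\in\cB\}$ is parallel to some $e_i$ or to some $e_i\pm e_j$ with $i\ne j$. It is an \emph{orthogonal matroid} if every edge is parallel to some $e_i\pm e_j$ with $i\ne j$. It is \emph{Lagrangian} if $k=n$.
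\end{definition}

By the Gelfand--Serganova theorem, this agrees with the definitions by admissible orders \cite[Ch.~3]{BGW}. If $a$ lies in a basis of $\cS$, the \emph{contraction} $\cS/a$ has ground set $J\setminus\{a,a^*\}$ and bases $B\setminus\{a\}$ with $a\in B\in\cB(\cS)$. It corresponds to a face of the polytope, so it is again symplectic, and it is orthogonal if $\cS$ is. A \emph{minor} is the result of a sequence of contractions. For Lagrangian matroids these are the usual minors of delta-matroids. We use two standard facts.

\begin{itemize}
\item[(S1)] Let $\cS$ be a symplectic matroid and $T$ a transversal. The subsets of $T$ that are contained in a basis of $\cS$ are the independent sets of an ordinary matroid $\cS|_T$. See \cite{Chow} and \cite[Lemma~2.4]{Ganguly}.
\item[(S2)] For $X\subseteq E$ let $B_X=X^*\cup(E\setminus X)$. Let $\cF$ be a nonempty family of subsets of $E$. Then $\{B_X:X\in\cF\}$ is a Lagrangian orthogonal matroid if and only if, for all $X,Y\in\cF$ and $i\in X\sd Y$, there is $j\in(X\sd Y)\setminus\{i\}$ with $X\sd\{i,j\}\in\cF$. In that case the members of $\cF$ are called \emph{feasible}, and their sizes all have the same parity \cite[Ch.~4]{BGW}.
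\end{itemize}

\emph{Twisting} by $Z\subseteq E$ exchanges the names of $i$ and $i^*$ for $i\in Z$. It replaces each feasible set $X$ by $X\sd Z$. A Lagrangian orthogonal matroid is \emph{representable over $\F$} if, after a twist, its feasible sets are the sets $X$ with $\Pf A[X]\ne0$. Here $A$ is a skew-symmetric matrix over $\F$ with zero diagonal, and $A[X]$ is its principal submatrix on $X$. Minors of representable orthogonal matroids are representable over the same field \cite{Bouchet1988}.

\begin{theorem}[Rinc\'on {\cite[Sec.~4]{Rincon}}]\label{thm:rincon}
Every Lagrangian orthogonal matroid on at most five pairs is representable over $\mathbb C$.
\end{theorem}

\subsection{Envelopes}

\begin{definition}\label{def:envelope}
An \emph{envelope} of a symplectic matroid $\cS$ of rank $k$ is a matroid $M$ of rank $k$ on $J$ with $\cB(M)\cap\Adm_k=\cB(\cS)$.
\end{definition}

No condition is imposed on smaller admissible sets. Our non-existence results therefore apply to sheltering envelopes as well.

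\begin{lemma}\label{lem:envelope}
\begin{enumerate}
\item If $\cS$ has an envelope, then so does every minor and every twist of $\cS$.
\item Every representable Lagrangian orthogonal matroid has an envelope.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $M$ is an envelope of $\cS$, then $(M/a)\setminus a^*$ is an envelope of $\cS/a$. A twist only renames elements. (2) In the matrix $[I\mid A]$ with columns indexed by $E\sqcup E^*$, the columns of $B_X$ have determinant $\pm\det A[X]=\pm(\Pf A[X])^2$. So the column matroid is an envelope.
\end{proof}

\subsection{Counting tools}

A set of size $b$ has at most $(eb/t)^t$ subsets of size at most $t$, for every real $t$ with $0<t\le b$. We also need the following form of Shearer's lemma.

\begin{lemma}[\cite{CGFS}]\label{lem:shearer}
Let $\Omega_1,\dots,\Omega_t$ be $w$-element subsets of a finite set $\Omega$ that cover every point the same positive number of times. Let $\mathcal H$ be a nonempty family of subsets of $\Omega$ with $|\{H\cap\Omega_i:H\in\mathcal H\}|\le K$ for all $i$. Then $\log|\mathcal H|\le|\Omega|(\log K)/w$.
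\end{lemma}

The \emph{Johnson graph} on the $r$-subsets of a set joins two subsets when they share $r-1$ elements. If $r$ is positive and smaller than the size of the ground set, the complement of any stable set in this graph is the family of bases of a matroid of rank $r$ \cite{Knuth,BPP}. Such matroids are called \emph{sparse paving}.

\section{Two constructions}\label{sec:constructions}

Both constructions start from a uniform orthogonal matroid and delete a sparse family of bases. The deleted family is allowed to be denser than a stable set. For stable sets, the first construction is in \cite{FMN}.

\begin{lemma}\label{lem:trianglefree}
Let $|E|\ge3$, and let $\cN$ be a family of even subsets of $E$ that has no three members with pairwise symmetric differences of size two. Then the even sets not in $\cN$ are the feasible sets of a Lagrangian orthogonal matroid.
\end{lemma}
\begin{proof}
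Since $|E|\ge3$, some even set is not in $\cN$. Let $X,Y\notin\cN$ be even and let $i\in X\sd Y$. If $X\sd Y=\{i,j\}$, then $X\sd\{i,j\}=Y$. Otherwise there are at least three sets $X\sd\{i,j\}$ with $j\in(X\sd Y)\setminus\{i\}$. Any two of them have a symmetric difference of size two, so one of them is not in $\cN$. Now apply (S2).
\end{proof}

\begin{lemma}\label{lem:paving}
Let $1\le k\le n-2$, and let $\cN\subseteq\Adm_k$ have no two members whose union is an admissible set of size $k+1$. Then $\Adm_k\setminus\cN$ is an orthogonal matroid.
\end{lemma}
\begin{proof}
Let $\omega\in\mathbb R^E$ have coordinates with distinct absolute values, and give $a\in J$ the weight $\langle\omega,e_a\rangle$. The $n-1$ heaviest elements $a_1,\dots,a_{n-1}$ form an admissible set. Their weights are strictly decreasing and exceed all other weights. Since $k+1\le n-1$, the set $\{a_1,\dots,a_k\}$ is the unique heaviest $k$-subset of $J$, and $\{a_1,\dots,a_{k-1},a_{k+1}\}$ is the unique second heaviest. By hypothesis these two sets are not both in $\cN$. Hence $\Adm_k\setminus\cN$ is nonempty and has a unique heaviest member.

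Suppose that the polytope has an edge whose direction $d$ is parallel to no $e_i\pm e_j$. The vectors $\omega$ that are maximized exactly on this edge form a nonempty open subset of the hyperplane $d^\perp$. This hyperplane is not one of the hyperplanes $\omega_i=\pm\omega_j$. So one of these vectors has coordinates with distinct absolute values, contradicting the first paragraph.
\end{proof}

Lemma~\ref{lem:paving} allows both $I+a$ and $I+a^*$ to be deleted, which a sparse paving matroid on $J$ does not. This freedom is the source of the results in Section~\ref{sec:rare}.

\begin{example}\label{ex:small}
Let $2\le k\le n-2$ and $W=\{3,\dots,k\}$. Let $\cN$ consist of $W\cup\{1,2\}$, $W\cup\{1,2^*\}$ and $W\cup\{1^*,2\}$. Suppose that $M$ is an envelope of the orthogonal matroid $\Adm_k\setminus\cN$. In the rank-two matroid $M/W$, each of $1,1^*,2,2^*$ forms a basis with $k+1$, so none of them is a loop. Consecutive elements of the sequence $2^*,1,2,1^*$ are parallel, yet $\{1^*,2^*\}$ is a basis. So there is no envelope.
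\end{example}

The pattern of Example~\ref{ex:small} cannot occur in a Lagrangian matroid. There the contraction by $W$ would have only the two pairs $\{1,1^*\}$ and $\{2,2^*\}$, and the elements $1$ and $2$ could be loops.

\section{Lagrangian orthogonal matroids}\label{sec:lagrangian}

\subsection{An obstruction}

\begin{definition}\label{def:V}
For $m\ge4$ let $E=\{p,q\}\sqcup[m]$, and read the elements of $[m]$ cyclically. Put
\[ \cN_m=\big\{\{i,i+1\}:1\le i\le m\big\}\ \cup\ \big\{\{p,q,i,i+1\}:1\le i\le m-1\big\}. \]
Let $\cV_m$ be the Lagrangian orthogonal matroid whose feasible sets are the even subsets of $E$ that are not in $\cN_m$.
\end{definition}

Join two members of $\cN_m$ when their symmetric difference has size two. The resulting graph is the prism over an $m$-cycle with the vertex $\{p,q,m,1\}$ removed. It has no triangle, so Lemma~\ref{lem:trianglefree} shows that $\cV_m$ is well defined. For $m=4$ the infeasible even sets are
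\[ 12,\quad 23,\quad 34,\quad 14,\quad pq12,\quad pq23,\quad pq34. \]

An envelope need not give the correct rank to admissible sets of size less than $n$. The next lemma shows that it must do so for certain sets. For a transversal $B$ and distinct $s,t\in B$, let $B^{st}$ be obtained from $B$ by replacing $s,t$ with $s^*,t^*$.

\begin{lemma}\label{lem:local}
Let $M$ be an envelope of a Lagrangian orthogonal matroid, let $B$ be one of the admissible bases, and let $s,t,c\in B$ be distinct. If $B^{sc}$ and $B^{tc}$ are bases and $B^{st}$ is not, then $s^*,t^*\in\cl_M(B\setminus\{s,t\})$.
\end{lemma}
\begin{proof}
We work in the rank-three matroid $M/(B\setminus\{s,t,c\})$. By symmetry it suffices to show that $s^*\in\cl(c)$. The sets
\[ \{s,t,c\},\qquad\{s^*,t,c^*\},\qquad\{s,t^*,c^*\} \]
are bases. The set $\{s^*,t^*,c\}$ is dependent by hypothesis. The sets $\{s^*,t,c\}$, $\{s,t^*,c\}$ and $\{s^*,t^*,c^*\}$ are dependent because they have the wrong parity.

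Suppose that $s^*\notin\cl(c)$. The line $L=\cl(t,c)$ contains $s^*$, so $L=\cl(s^*,c)$, and hence $t^*\in L$. Also $t^*\in\cl(s,c)$. Therefore $t^*\in\cl(t,c)\cap\cl(s,c)=\cl(c)$. As $t^*$ is not a loop, it is parallel to $c$. The dependence of $\{s^*,t^*,c^*\}$ now shows that $\{s^*,c,c^*\}$ is dependent, so $c^*\in L$. Then the basis $\{s^*,t,c^*\}$ lies in the line $L$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:noenvelope}
For every $m\ge4$, the Lagrangian orthogonal matroid $\cV_m$ has no envelope.
\end{theorem}
\begin{proof}
Suppose that $M$ is an envelope. Let $R=[m]$, regarded as a set of unstarred elements. The set $R\cup\{p,q\}$ is a basis, so $M/R$ has rank two. For $i\in[m]$ put $j=i+1$ and
\[ M_i=M/(R\setminus\{i,j\}). \]
This matroid has rank four. Since $\emptyset$, $\{p,q\}$ and $\{p,i\}$ are feasible, it has the bases
\begin{equation}\label{eq:bases}
 \{p,q,i,j\},\qquad\{p^*,q^*,i,j\},\qquad\{p^*,q,i^*,j\}.
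\end{equation}
Let $L_i=\cl(p,q)$ and $L_i'=\cl(p^*,q^*)$ be the lines of $M_i$ spanned by these two sets.

\emph{Step 1: no $i^*$ is a loop of $M/R$.} The sets $\{p,i\}$ and $\{p,j\}$ are feasible and $\{i,j\}$ is not. Lemma~\ref{lem:local}, with $B=R\cup\{p,q\}$ and $(s,t,c)=(i,j,p)$, gives
\begin{equation}\label{eq:line}
 i^*,j^*\in L_i\qquad(1\le i\le m).
\end{equation}
By \eqref{eq:bases}, $i^*$ is not a loop of $M_i$, while $L_i\cap\cl(i,j)$ contains only loops of $M_i$. Hence $i^*\notin\cl(i,j)$ in $M_i$. This says that $i^*$ is not a loop of $M/R$.

\emph{Step 2: for $i\le m-1$, the elements $i^*$ and $j^*$ are parallel in $M/R$.} The sets $\{q,i\}$ and $\{q,j\}$ are feasible and $\{p,q,i,j\}$ is not. Lemma~\ref{lem:local}, with $B=R\cup\{p^*,q^*\}$ and $(s,t,c)=(i,j,p^*)$, gives $i^*,j^*\in L_i'$. If $L_i=L_i'$, this line would contain $p^*$, $q$ and $i^*$, which are independent by \eqref{eq:bases}. So $L_i\cap L_i'$ has rank at most one, and it contains $i^*$ and $j^*$. Thus $\{i^*,j^*\}$ has rank at most one in $M_i$, and hence in $M/R$. By Step~1 the two elements are parallel.

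\emph{Step 3: $\{m^*,1^*\}$ is a basis of $M/R$.} The set $\{p,q,m,1\}$ is feasible, so $m^*$ and $1^*$ are independent in $M_m$. By \eqref{eq:line} they span $L_m$. Hence $\{m^*,1^*,m,1\}$ is a basis of $M_m$, as claimed.

By Step~2 and the transitivity of parallelism, $1^*$ and $m^*$ are parallel in $M/R$. This contradicts Step~3.
\end{proof}

\begin{corollary}\label{cor:six}
Every Lagrangian orthogonal matroid on $n$ pairs has an envelope if and only if $n\le5$.
\end{corollary}
\begin{proof}
For $n\le5$ use Theorem~\ref{thm:rincon} and Lemma~\ref{lem:envelope}(2). For $n\ge6$ use $\cV_{n-2}$.
\end{proof}

\subsection{Excluded minors}

\begin{lemma}\label{lem:generic}
Let $\F$ be an infinite field. Let $\Gamma$ be a triangle-free simple graph of maximum degree at most two on a set $U$. Each of the following families is the family of feasible sets of an orthogonal matroid that is representable over $\F$.
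\begin{enumerate}
\item The even subsets of $U$ other than the edges of $\Gamma$.
\item For a given map $x:U\to\F\setminus\{0\}$, the even subsets of $U\sqcup\{p,q\}$ other than the edges of $\Gamma$ and the sets $\{p,q,u,v\}$ for which $uv$ is an edge of $\Gamma$ and $x_u=x_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first claim that the complement of $\Gamma[X]$ has a perfect matching for every even $X\subseteq U$ that is not an edge of $\Gamma$. This is clear for $|X|\le2$. For $|X|=4$, a set of edges that meets all three perfect matchings of $K_4$ contains a triangle or has a vertex of degree three. For $|X|\ge6$, the complement has minimum degree at least $|X|-3\ge|X|/2$, so it has a Hamilton cycle by Dirac's theorem. This proves the claim.

(1) Let $A$ be skew-symmetric with $A_{uv}=0$ on the edges of $\Gamma$, and with distinct indeterminates in the other positions above the diagonal. Distinct perfect matchings contribute distinct monomials to $\Pf A[X]$. By the claim, this polynomial is zero for an even set $X$ exactly when $X$ is an edge of $\Gamma$. Since $\F$ is infinite, we can specialize the indeterminates so that all the nonzero Pfaffians stay nonzero.

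(2) Extend the matrix of indeterminates by $A_{pu}=1$, $A_{qu}=x_u$ and a new indeterminate $A_{pq}$. Let $X$ be even. If $X\subseteq U$, we are in case (1).

If $X$ contains exactly one of $p,q$, distinct perfect matchings still contribute distinct monomials, with nonzero coefficients. So $\Pf A[X]\ne0$ by the claim, applied to $\Gamma$ with an isolated vertex added.

If $X=X'\cup\{p,q\}$ with $X'\subseteq U$, the coefficient of $A_{pq}$ in $\Pf A[X]$ is $\pm\Pf A[X']$. This is nonzero unless $X'$ is an edge $uv$ of $\Gamma$, and in that case $\Pf A[X]=\pm(x_u-x_v)$. Now specialize as before.
\end{proof}

\begin{theorem}\label{thm:minimal}
For $m\ge4$, every proper minor of $\cV_m$ is representable over every infinite field. Hence the class of Lagrangian orthogonal matroids with an envelope has an excluded minor on $n$ pairs for every $n\ge6$.
\end{theorem}
\begin{proof}
It suffices to treat single contractions. Such a contraction keeps the feasible sets that contain a given element of $E$, or those that avoid it. By the symmetry between $p$ and $q$, there are four cases. Let $j\in[m]$.

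\emph{Sets avoiding $p$.} The infeasible even sets are the edges of an $m$-cycle, and Lemma~\ref{lem:generic}(1) applies.

\emph{Sets containing $p$.} After twisting by $\{p,q\}$, the infeasible even sets are the edges of a path, and Lemma~\ref{lem:generic}(1) applies.

\emph{Sets containing $j$.} Twist by $\{p,j-1,j,j+1\}$. The members of $\cN_m$ that contain $j$ become three or four of the sets
\[ \{p,j+1\},\quad\{p,j-1\},\quad\{q,j+1\},\quad\{q,j-1\}. \]
These are edges of a $4$-cycle, and Lemma~\ref{lem:generic}(1) applies.

\emph{Sets avoiding $j$.} Let $\Gamma$ be the path obtained from the cycle on $[m]$ by deleting $j$. Choose $\gamma\in\F\setminus\{0,1\}$, and put $x_u=1$ for $u<j$ and $x_u=\gamma$ for $u>j$. The two ends of an edge of $\Gamma$ have the same value unless the edge is $\{m,1\}$. So Lemma~\ref{lem:generic}(2) applies.

The last statement follows from Theorem~\ref{thm:noenvelope} and Lemma~\ref{lem:envelope}.
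\end{proof}

\subsection{The number of counterexamples}

\begin{proposition}\label{prop:many}
For $n\ge6$, at least $2^{2^{n-1}/n-8}$ Lagrangian orthogonal matroids on $n$ pairs have no envelope.
\end{proposition}
\begin{proof}
Let $Q=\{p,q,1,2,3,4\}\subseteq E$, and call $\{p,q\}$, $\{1,3\}$ and $\{2,4\}$ \emph{couples}. Put $t=\lceil\log n\rceil\ge3$. Choose $g\in\F_2^t\setminus\{0\}$ and an injection $\varphi:E\to\F_2^t$ that maps each couple onto a coset of $\{0,g\}$. Write $\varphi(X)=\sum_{i\in X}\varphi(i)$. For some $h\in\F_2^t$, the family $\cN^0$ of even sets $X$ with $\varphi(X)\in\{h,h+g\}$ has at least $2^{n-t}\ge2^{n-1}/n$ members. Two sets whose symmetric difference has size two have different values of $\varphi$. So every subfamily of $\cN^0$ satisfies the hypothesis of Lemma~\ref{lem:trianglefree}.

Fix $X_0\in\cN^0$, and let $Y\subseteq Q$ be even. If $Y$ is a union of couples, then $X_0\sd Y\in\cN^0$. Otherwise $Y$ meets exactly two couples in one element each, so $\varphi(Y)\notin\{0,g\}$ and $X_0\sd Y\notin\cN^0$. Hence, after twisting by $X_0\sd\{1,2\}$, the members of $\cN^0$ contained in $Q$ are the seven members of $\cN_4$ and the set $\{p,q,1,4\}$.

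There are $2^{|\cN^0|-8}$ subfamilies of $\cN^0$ that contain the first seven of these sets and not the eighth. Each defines an orthogonal matroid that has a twist of $\cV_4$ as a minor. By Theorem~\ref{thm:noenvelope} and Lemma~\ref{lem:envelope}(1), none of them has an envelope.
\end{proof}

For comparison, the number $N$ of all Lagrangian orthogonal matroids on $n$ pairs satisfies $\log\log N\le n-\log n+O(\log\log n)$ \cite{FMN}. On this scale, the counterexamples attain the upper bound up to its error term.

\section{Ordinary matroids of moderate rank}\label{sec:matroids}

Let $m(n,r)$ be the number of matroids of rank $r$ on $[n]$. An \emph{$r$-packing} is a family of subsets of $[n]$, each of size at least $r$, any two of which share at most $r-2$ elements. Let $p(n,r)$ be the number of $r$-packings.

\begin{lemma}\label{lem:encoding}
For $r\ge2$ we have $m(n,r)\le m(n,r-1)\,p(n,r)$.
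\end{lemma}
\begin{proof}
Let $M$ have rank $r$. Its truncation to rank $r-1$ records which $(r-1)$-sets are independent. For each hyperplane $H$ that contains a circuit of size $r$, choose a maximal set $U_H\subseteq H$ such that $|U_H|\ge r$ and all $(r-1)$-subsets of $U_H$ are independent. Such a set exists, because the circuit has both properties. Every $(r-1)$-subset of $U_H$ spans $H$. So the sets $U_H$ are distinct and form an $r$-packing.

We show that the truncation and this packing determine $M$. An element $h\notin U_H$ lies in $H$ if and only if $U_H+h$ has a dependent $(r-1)$-subset. Indeed, such a subset puts $h$ in $\cl(U_H)=H$, and the converse holds by maximality. So the hyperplanes $H$ can be recovered. Finally, an $r$-set is dependent if and only if it has a dependent $(r-1)$-subset or lies in one of these hyperplanes.
\end{proof}

\begin{lemma}\label{lem:packings}
If $r/\log^2n\to\infty$ and $r\le n^{1/3}$, then $\log p(n,r)\le(1+o(1))\binom nr/n$.
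\end{lemma}
\begin{proof}
Put $b=\binom nr$ and $\ell=n-r+1$, so that $\binom n{r-1}=rb/\ell$ and $\ell\sim n$. We count separately the members of size greater than $r$ and those of size exactly $r$.

\emph{Step 1: members of size greater than $r$.} For a member $U$ of size $r+t$ with $t\ge1$, choose an $(r-1)$-subset $I\subseteq U$, and mark the $t+1$ sets $I+u$ with $u\in U\setminus I$. Two distinct marked sets share $r-1$ elements if and only if they come from the same member. So the family of marked sets determines the members of size greater than $r$.

For $r\ge4$, the number of $(r-1)$-subsets of $U$ satisfies
\[ \binom{r+t}{t+1}\ge(t+1)\frac{r^2}{4}. \]
This holds for $t=1$. Passing from $t$ to $t+1$ multiplies $\binom{r+t}{t+1}/(t+1)$ by $(r+t+1)(t+1)/(t+2)^2\ge1$. Since no $(r-1)$-set lies in two members, there are at most $(4/r^2)\binom n{r-1}=4b/(r\ell)$ marked sets. The logarithm of the number of possible families of marked sets is therefore $O(b\log n/(rn))=o(b/n)$.

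\emph{Step 2: members of size $r$.} These form a stable set in the Johnson graph, and we count stable sets by the algorithm of Kleitman and Winston \cite{KW}. Fix $\eta\in(0,1)$. Let $A$ be a family of $r$-sets with $x:=\ell|A|/b\ge1+\eta$. For an $(r-1)$-set $I$, let $d_I$ be the number of members of $A$ that contain $I$. The average of the $d_I$ is $x$. By convexity, the degrees in the subgraph induced by $A$ add up to
\[ \sum_Id_I(d_I-1)\ge\frac{rb}{\ell}\,x(x-1)=r|A|(x-1)\ge\frac{\eta}{2}\,r|A|x . \]
So this subgraph has a vertex of degree at least $\beta|A|$, where $\beta=\eta r\ell/(2b)$.

Given a stable set $S$, start with $A$ equal to the whole vertex set. While $|A|\ge(1+\eta)b/\ell$, take a vertex $v$ of maximum degree in the subgraph induced by $A$, breaking ties by a fixed order. If $v\notin S$, delete $v$ from $A$. If $v\in S$, record $v$, and delete $v$ and its neighbours from $A$. Each recording multiplies $|A|$ by at most $1-\beta$, so at most $1+(\ln\ell)/\beta$ vertices are recorded.

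The set of recorded vertices determines the whole run, and hence the final set $A$. Every other vertex of $S$ lies in this final set. So the logarithm of the number of stable sets is at most
\[ (1+\eta)\frac b\ell+O\Big(\frac{b\log^2n}{\eta rn}\Big)=(1+\eta+o(1))\frac bn . \]
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:matroids}
If $r/\log^2n\to\infty$ and $r\le n^{1/3}$, then $\log m(n,r)\le(1+o(1))\binom nr/n$.
\end{proposition}
\begin{proof}
Two applications of Lemma~\ref{lem:encoding}, and the trivial bound on $m(n,r-2)$, give
\[ \log m(n,r)\le\binom n{r-2}+\log p(n,r-1)+\log p(n,r). \]
The first term is $O(r^2/n^2)\binom nr=o(\binom nr/n)$. By Lemma~\ref{lem:packings}, the second term is $O(\binom n{r-1}/n)=o(\binom nr/n)$, and the third is at most $(1+o(1))\binom nr/n$.
\end{proof}

\section{Envelopes are rare}\label{sec:rare}

Let $\sym(n,k)$ and $\ort(n,k)$ be the numbers of symplectic and of orthogonal matroids of rank $k$ on $[n]\sqcup[n]^*$. Let $\env(n,k)$ be the number of these symplectic matroids that have an envelope. Recall that $a_{n,k}=|\Adm_k|=2^k\binom nk$.

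\begin{theorem}\label{thm:count}
Fix $\delta>0$, and let $k=k(n)$ satisfy $k/\log^2n\to\infty$ and $k\le(1-\delta)n$. Then, for large $n$,
\begin{gather}
 \frac{a_{n,k}}{n}\le\log\ort(n,k)\le\log\sym(n,k)\le(1+o(1))\frac{a_{n,k}}{n-k},\label{eq:all}\\
 \frac{a_{n,k}}{2n}\le\log\env(n,k)\le(1+o(1))\frac{a_{n,k}}{2(n-k)}.\label{eq:env}
\end{gather}
\end{theorem}
\begin{proof}
\emph{Lower bounds.} Give both $i$ and $i^*$ the label $i\in\mathbb Z/n\mathbb Z$. Some family $\cN^0$ of at least $a_{n,k}/n$ admissible $k$-sets has constant label sum. If the union of two admissible $k$-sets is admissible and has size $k+1$, then their label sums differ. By Lemma~\ref{lem:paving}, $\Adm_k\setminus\cN$ is an orthogonal matroid for every $\cN\subseteq\cN^0$. This proves the lower bound in \eqref{eq:all}.

For \eqref{eq:env}, label $J$ bijectively by $\mathbb Z/2n\mathbb Z$. Some family $\cN^1$ of at least $a_{n,k}/(2n)$ admissible $k$-sets has constant label sum. Every $\cN\subseteq\cN^1$ is stable in the Johnson graph on the $k$-subsets of $J$. So $\Adm_k\setminus\cN$ is an orthogonal matroid by Lemma~\ref{lem:paving}, and the sparse paving matroid with nonbases $\cN$ is an envelope of it.

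\smallskip
\emph{Upper bounds.} Put $r=\min(k,\lfloor n^{1/4}\rfloor)$ and $n'=n-k+r$, so that $\delta n\le n'\le n$. Proposition~\ref{prop:matroids} applies to rank $r$ on $n'$ elements and on $2n'$ elements. We use Lemma~\ref{lem:shearer} with $\Omega=\Adm_k$ and with two different covers. Each cover is invariant under signed permutations, which act transitively on $\Adm_k$. So each covers all points equally often.

For a transversal $T$ and a $(k-r)$-subset $I\subseteq T$, let
\[ \Omega_{T,I}=\{X\in\Adm_k:I\subseteq X\subseteq T\}. \]
This set has $\binom{n'}r$ members. Let $\cS$ be a symplectic matroid of rank $k$ for which $\cB(\cS)\cap\Omega_{T,I}$ is nonempty. By (S1), removing $I$ from the members of this family gives the bases of $(\cS|_T)/I$, a matroid of rank $r$ on $n'$ elements. So there are at most $m(n',r)+1$ possible intersections, and
\[ \log\sym(n,k)\le a_{n,k}\,\frac{\log(m(n',r)+1)}{\binom{n'}r}\le(1+o(1))\frac{a_{n,k}}{n'} . \]

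For $I\in\Adm_{k-r}$, let $\Omega_I=\{X\in\Adm_k:I\subseteq X\}$. Since $r^2=o(n')$,
\[ |\Omega_I|=2^r\binom{n'}r=(1-o(1))\binom{2n'}r . \]
Let $\cS$ have an envelope $M$, and suppose that $\cB(\cS)\cap\Omega_I$ is nonempty. Then $(M/I)\setminus I^*$ is a matroid of rank $r$ on the $2n'$ elements of $J\setminus(I\cup I^*)$, and its admissible bases determine $\cB(\cS)\cap\Omega_I$. So there are at most $m(2n',r)+1$ possible intersections, and
\[ \log\env(n,k)\le a_{n,k}\,\frac{\log(m(2n',r)+1)}{|\Omega_I|}\le(1+o(1))\frac{a_{n,k}}{2n'} . \]
Since $n'\ge n-k$, both upper bounds follow.
\end{proof}

\begin{corollary}\label{cor:rare}
Fix $\varepsilon\in(0,1/2)$, and let $k/\log^2n\to\infty$ and $k\le(1/2-\varepsilon)n$. For large $n$, the proportion of symplectic matroids of rank $k$ on $n$ pairs that have an envelope is at most $2^{-\varepsilon a_{n,k}/n}$. The same bound holds for orthogonal matroids.
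\end{corollary}
\begin{proof}
Both proportions are at most $\env(n,k)/\ort(n,k)$. Since $2(n-k)\ge(1+2\varepsilon)n$, Theorem~\ref{thm:count} gives
\[ \log\frac{\env(n,k)}{\ort(n,k)}\le-\Big(\frac{2\varepsilon}{1+2\varepsilon}-o(1)\Big)\frac{a_{n,k}}n , \]
and $2\varepsilon/(1+2\varepsilon)>\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:sharp}
If $k/\log^2n\to\infty$ and $k=o(n)$, then
\[ \log\sym(n,k)\sim\log\ort(n,k)\sim\frac{2^k}{n}\binom nk
 \qquad\text{and}\qquad\env(n,k)=\sym(n,k)^{1/2+o(1)}. \]
\end{corollary}
\begin{proof}
Here $n-k\sim n$, so the bounds in each of \eqref{eq:all} and \eqref{eq:env} agree asymptotically.
\end{proof}

\begin{corollary}\label{cor:total}
The number of symplectic matroids on $n$ pairs is $2^{\Theta(3^n/n^{3/2})}$, and so is the number of orthogonal matroids. Almost all of them have rank $(2/3+o(1))n$.
\end{corollary}
\begin{proof}
The numbers $a_{n,k}/3^n$ are the probabilities of the binomial distribution with parameters $n$ and $2/3$. So $\max_ka_{n,k}$ and $a_{n,\lfloor2n/3\rfloor}$ both have order $3^n/\sqrt n$. Fix $\eta\in(0,1/6)$. There is $c<3$ such that $\log\sym(n,k)\le a_{n,k}\le c^n$ whenever $|k-2n/3|>\eta n$ and $n$ is large. For the remaining values of $k$, \eqref{eq:all} gives $\log\sym(n,k)=O(3^n/n^{3/2})$. For $k=\lfloor2n/3\rfloor$ it gives $\log\ort(n,k)=\Omega(3^n/n^{3/2})$. Summing over $k$ proves both statements.
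\end{proof}

\section{Open problems}\label{sec:open}

Corollary~\ref{cor:rare} does not cover very small ranks or ranks above $n/2$. By Corollary~\ref{cor:total}, it therefore does not decide what happens when all ranks are counted together.

\begin{question}
Do almost all symplectic matroids on $n$ pairs fail to have an envelope? Is this true in every fixed rank $k\ge3$?
\end{question}

Proposition~\ref{prop:many} gives many Lagrangian counterexamples, but it does not show that they are the majority.

\begin{question}
Do almost all Lagrangian orthogonal matroids fail to have an envelope?
\end{question}

For fixed rank, the existence of an envelope is a problem in NP, because the bases of the envelope form a certificate of polynomial size.

\begin{question}
Is there a fixed $k$ for which it is NP-complete to decide whether a symplectic matroid of rank $k$, given by its bases, has an envelope?
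\end{question}

\end{document}
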